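\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FL}{FL}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\I{\mathcal{I}}
\def\U{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Classes of partially separable states]{Sections, classes, and lattices of partially separable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\sigma$ be the convex set of states of an $n$-partite quantum system that are separable for a partition $\sigma$ of the parties. Szalay classified states according to which convex hulls of the sets $S_\sigma$ contain them, and conjectured that every class is nonempty. This was known for $n\le 3$. We prove the conjecture for every $n$ when the local dimensions are large enough, and we show that it is false for six or more qubits. The number of qubits per party needed to make it true is determined up to a constant factor; it is $n^{(1+o(1))n}$. The existence proof shows more generally that any family of polytopes that respects the refinement order is a simultaneous section of the sets $S_\sigma$, in a way that preserves all intersections and convex hulls. As an application we answer a question of Han, Kye, and Szalay: for $n\ge3$ the lattice generated by the sets $S_\sigma$ is never free over the ordered set of partitions in finite dimensions, but is free when the local dimensions are infinite.
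\end{abstract}

\maketitle

\section{Introduction}

A state on $H_1\otimes\cdots\otimes H_n$ is separable for a partition $\sigma$ of $\{1,\ldots,n\}$ if it is a mixture of pure states that factor over the blocks of $\sigma$. Such states form a convex set $S_\sigma$, and $S_\sigma\subset S_\tau$ when $\sigma$ refines $\tau$. A basic problem in the theory of multipartite entanglement is whether these different kinds of separability are related in any other way. For pure states they are, since a vector that factors over two partitions factors over their common refinement. This relation fails for mixed states: there is an entangled state of three qubits that is separable for all three bipartitions \cite{UPB}.

D\"ur, Cirac, and Tarrach \cite{DCT, DC} proposed to classify a state by listing the partitions for which it is separable. The examples in \cite{DC} cover the classes that are determined by the bipartitions alone, and it was left open there whether some classes are empty. Mixtures of states that are separable for different partitions were taken into account in \cite{Acin, SU}, and a classification that treats all such mixtures was given by Szalay and K\"ok\'enyesi \cite{SK} and Szalay \cite{Sz15}. Here one records, for every set $\xi$ of partitions, whether the state lies in the convex hull of the sets $S_\sigma$ with $\sigma\in\xi$. Each list of answers that is consistent with the obvious inclusions defines a \emph{partial separability class}. Szalay conjectured in \cite{Sz15} that all of these classes are nonempty; see also \cite{Sz18, Sz19}. For three parties there are 20 classes, and Han and Kye \cite{HK19} completed the proof in this case by finding states of three qubits in the last seven. To our knowledge the conjecture has been open for every $n\ge4$.

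The answer turns out to depend on the local dimensions $\dim H_a$. We show in Theorem \ref{nonempty} that for every $n$ all classes are nonempty, and even have interior points, once the local dimensions exceed an explicit bound. On the other hand, by Theorem \ref{threshold} there are empty classes for $n$ qubits whenever $n\ge6$, and no fixed local dimension works for all $n$. More precisely, let $d_n$ be the least local dimension for which all classes are nonempty, and let $J_n$ be the number of convex hulls used in the classification. Then
$$J_n^{1/5-o(1)}\le d_n^{\,n}\le J_n^{1+o(1)},\qquad\text{and hence}\qquad \log\log d_n\sim n\log n.$$
The classes of D\"ur and Cirac behave in a similar way. All of them occur in large local dimension, while for a fixed local dimension and large $n$ almost all of them are empty (Corollaries \ref{basic} and \ref{DCempty}). We remark that our results do not decide Szalay's conjecture for four or five qubits.

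The existence results come from a statement about the shape of the sets $S_\sigma$. Their relative position is often illustrated by drawing a few overlapping convex figures in the plane. Theorem \ref{universal} says that every such drawing, made with polytopes in any dimension and respecting the refinement order, is an exact cross section of the sets $S_\sigma$ for some system. Moreover, any set formed from the $S_\sigma$ by intersections and convex hulls meets the section in the set formed in the same way from the polytopes. To prove this we start with a finite list of vectors, and build a face of a larger state space in which the only relevant product vectors come from that list. The difficulty is that the auxiliary coordinates which define the face would normally reveal which vector was used, so that different decompositions of one state would give different states. We avoid this by adding one harmless term for each vector that was not used.

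We then apply this to the lattice generated by the sets $S_\sigma$ under intersection and convex hull. Han, Kye, and Szalay \cite{HKS} showed that it is not modular. They asked whether the lattice generated by the three bipartitions of three qubits is free, and how the lattices depend on the local dimensions. The lattice for three qubits is known to be infinite \cite{HHK}, and its analogue for X-shaped states is not free \cite{HK20}. We show that an inclusion between two lattice expressions in the $S_\sigma$ holds in all dimensions iff it is a formal consequence of the refinement order (Theorem \ref{free}). Thus the lattice is free in infinite dimensions, while Carath\'eodory's theorem gives extra relations in each finite dimension.

Several of our tools have been used in related work. Controlling the decompositions of a state through the product vectors in its range goes back to P.~Horodecki \cite{Hor}. Lemma \ref{exclusive} is an elementary multipartite form of the fact that suitably independent product vectors have no other product vectors in their span, which Alfsen and Shultz \cite[Lemma 2]{AS} used to describe faces of the separable states. Averaging over local phases, as in Lemma \ref{noise}, is a standard device, cf.\ \cite{DC}. For prescribed patterns of positive partial transposes, rather than of separability, see Piani and Mora \cite{PM}. Our count of classes is a sign pattern argument of the type introduced by Warren \cite{Warren}. The lattice theory in the last section draws on work of Huhn \cite{Huhn} and of Wehrung and Semenova \cite{WS}.

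\section{Background: partially separable states}

We fix $n\ge2$ and collect the notation and elementary facts that will be needed. We also give a criterion for one family of convex sets to sit inside another with all of its lattice relations intact.

\begin{notation}
A \emph{system} is a tensor product $H=H_1\otimes\cdots\otimes H_n$ of nonzero finite dimensional complex Hilbert spaces. The numbers $\dim H_a$ are its \emph{local dimensions}. States are identified with density operators, and $K=K(H)$ is the set of all states. For any vector $x$, not necessarily of norm one, $\omega_x$ is the positive operator $xx^*$. If $A$ is a convex set, then $\cone A$ consists of $0$ and the positive multiples of points of $A$.

The set of partitions of $\{1,\ldots,n\}$ is denoted by $\overline\Pi$, and its cardinality, the Bell number, by $\beta_n$. The subset of partitions with at least two blocks is $\Pi$. We write $\sigma\le\tau$ if every block of $\sigma$ lies in a block of $\tau$.
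\end{notation}

A vector of $H$ is a \emph{$\sigma$-product} if it has the form $\bigotimes_{B\in\sigma}x_B$ with $x_B\in\bigotimes_{a\in B}H_a$. The finite sums of operators $\omega_x$, with $x$ a $\sigma$-product, form a convex cone $C_\sigma$, and $S_\sigma=C_\sigma\cap K$. Each $S_\sigma$ is compact. The set of fully separable states is contained in every $S_\sigma$, and it has interior points relative to the hyperplane of trace one, because the pure product states span the self-adjoint operators. We write $S=S(H)$ for the family $(S_\sigma)_{\sigma\in\Pi}$.

A \emph{local operator} between two systems is one of the form $V=V_1\otimes\cdots\otimes V_n$. It takes $\sigma$-products to $\sigma$-products, so $VC_\sigma V^*\subset C_\sigma$. We also recall that the states with range in a given subspace $W$ form a face $F_W$ of $K$. In particular, if $\sum_i\omega_{x_i}$ has range in $W$, then every $x_i$ is in $W$.

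\begin{definition}
A \emph{term} is an expression built from variables $\mathsf x_\sigma$, $\sigma\in\Pi$, with the binary operations $\wedge$ and $\vee$. If $P=(P_\sigma)_{\sigma\in\Pi}$ is a family of elements of a lattice, then $t(P)$ is the value of the term $t$ at $\mathsf x_\sigma=P_\sigma$. For convex sets, which may be empty, $\wedge$ means intersection and $\vee$ means the convex hull of the union.

Let $P$ and $P'$ be families of convex subsets of convex sets $A$ and $A'$ respectively. An injective affine map $\Phi:A\to A'$ is an \emph{embedding of $P$ in $P'$} if
$$\Phi^{-1}(t(P'))=t(P)\quad\text{for every term $t$}.$$
\end{definition}

Clearly a composition of embeddings is an embedding.

\begin{lemma}\label{retract}
Let $A,A',P,P'$ be as above, with $A$ contained in an affine hyperplane that misses the origin. Let $F$ be a face of $A'$, let $\Phi:A\to F$ be affine, and let $\Psi$ be a linear map such that $\Psi\circ\Phi$ is the identity on $A$. If
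$$\Phi(P_\sigma)\subset P'_\sigma\quad\text{and}\quad\Psi(P'_\sigma\cap F)\subset\cone P_\sigma\quad\text{for all $\sigma\in\Pi$},$$
then $\Phi$ is an embedding of $P$ in $P'$.
\end{lemma}

\begin{proof}
We claim that $\Phi(t(P))\subset t(P')$ and $\Psi(t(P')\cap F)\subset\cone t(P)$ for every term $t$. The first inclusion follows at once by induction on $t$. For the second, the induction step for $t_1\wedge t_2$ uses the equality $\cone X\cap\cone Y=\cone(X\cap Y)$, which holds for convex subsets $X,Y$ of $A$. For $t_1\vee t_2$, consider a point of $F$ in $\co(t_1(P')\cup t_2(P'))$. Either it lies in one of the sets $t_i(P')$, or it is a proper convex combination of a point from each. In the latter case both points are in the face $F$. In either case the induction hypothesis puts its image in $\cone(t_1(P)\vee t_2(P))$.

Now if $v\in A$ and $\Phi(v)\in t(P')$, then $v=\Psi(\Phi(v))$ belongs to $A\cap\cone t(P)=t(P)$.
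\end{proof}

For example, if $U:H\to H'$ is a local isometry, then $\rho\mapsto U\rho U^*$ is an embedding of $S(H)$ in $S(H')$. (Take $F=K(H')$ and $\Psi(X)=U^*XU$.) We will use this without comment to enlarge local dimensions.

\section{Sections of the sets of partially separable states}

We now construct embeddings of families of polytopes in $S$. The construction uses the following way of adding systems.

\begin{definition}
The \emph{local sum} $H=G^1\boxplus\cdots\boxplus G^k$ of systems $G^1,\ldots,G^k$ is the system with factors $H_a=G^1_a\oplus\cdots\oplus G^k_a$. As a Hilbert space, $H$ is the orthogonal sum of the subspaces $G_1^{i_1}\otimes\cdots\otimes G_n^{i_n}$, which we call \emph{cells}. The cells with $i_1=\cdots=i_n$ are the spaces $G^1,\ldots,G^k$, and are called \emph{diagonal}. For $x^i\in G^i$ we write $x^1\oplus\cdots\oplus x^k$ for the vector of $H$ with these components in the diagonal cells and zero in the other cells.
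\end{definition}

The projection onto a cell is a local operator. Therefore the component of a $\sigma$-product in any cell is again a $\sigma$-product.

\begin{lemma}\label{exclusive}
Let $\sigma\in\Pi$. If $x=x^1\oplus\cdots\oplus x^k$ is a $\sigma$-product, then at most one of the vectors $x^i$ is nonzero.
\end{lemma}

\begin{proof}
Let $B$ be a block of $\sigma$. View $x$ as a matrix whose rows belong to the parties in $B$ and whose columns belong to the remaining parties. Both sets of parties are nonempty, so the matrices of $x^1,\ldots,x^k$ occupy disjoint sets of rows and disjoint sets of columns. Hence their ranks add up to the rank of $x$, which is at most one.
\end{proof}

The next lemma shows that this restriction disappears if enough noise is allowed in the cells off the diagonal.

\begin{lemma}\label{noise}
Let $Q$ be the projection onto the sum of the nondiagonal cells of $G^1\boxplus\cdots\boxplus G^k$. If $x=x^1\oplus\cdots\oplus x^k$ and each $x^i$ is a $\sigma$-product, then $\omega_x+\|x\|^2Q\in C_\sigma$.
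\end{lemma}

\begin{proof}
Write $x^i=\bigotimes_{B\in\sigma}x^i_B$ with $\|x^i_B\|=\|x^i\|^{1/|\sigma|}$. For a function $f:\sigma\to\{1,\ldots,k\}$ put $x^f=\bigotimes_B x_B^{f(B)}$. Then $\|x^f\|\le\|x\|$, and $x^f$ lies in the cell whose indices are $i_a=f(B)$ for $a\in B$. Let $Q^f$ be the projection onto this cell. Distinct nonconstant functions give distinct nondiagonal cells.

Let $\Gamma$ be the finite abelian group of arrays $\theta=(\theta_{i,B})$ of cube roots of unity such that $\prod_B\theta_{i,B}=1$ for each $i$. Define characters of $\Gamma$ by $\chi_f(\theta)=\prod_B\theta_{f(B),B}$. Constant functions give the trivial character. Suppose $f$ is not constant and $g\ne f$. Choose $B$ with $f(B)\ne g(B)$, put $i=f(B)$, and choose $B'$ with $f(B')\ne i$. Let $\zeta$ be a primitive cube root of unity, and let $\theta_{i,B}=\zeta$, $\theta_{i,B'}=\zeta^{-1}$, with all other entries equal to $1$. Then $\chi_f(\theta)=\zeta$, whereas $\chi_g(\theta)$ is $1$ or $\zeta^{-1}$. Thus the nonconstant functions give distinct nontrivial characters.

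For each $\theta\in\Gamma$ the vector
$$y(\theta)=\bigotimes_{B\in\sigma}\sum_{i=1}^k\theta_{i,B}\,x^i_B=x+\sum_{f\text{ nonconstant}}\chi_f(\theta)\,x^f$$
is a $\sigma$-product. Averaging $\omega_{y(\theta)}$ over $\Gamma$ and using the orthogonality of characters gives
\begin{equation}\label{average}
\omega_x+\sum_{f\text{ nonconstant}}\omega_{x^f}\in C_\sigma.
\end{equation}
The cell containing $x^f$ has an orthonormal basis of $\sigma$-products such that $x^f$ is a multiple of one of its members. Hence $\|x\|^2Q^f-\omega_{x^f}\in C_\sigma$. The projection onto any other cell is also in $C_\sigma$. Adding these operators to \eqref{average}, the latter with weight $\|x\|^2$ for each remaining nondiagonal cell, proves the lemma.
\end{proof}

We combine the two lemmas by using local sums at two levels. Noise is allowed at the outer level, and is forbidden at the inner level.

\begin{theorem}\label{isolate}
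Let $z_1,\ldots,z_m$ be unit vectors in a system $G$. Let $A=\co\{\omega_{z_1},\ldots,\omega_{z_m}\}$, and for $\sigma\in\Pi$ let
$$A_\sigma=\co\{\omega_{z_j}\mid \text{$z_j$ is a $\sigma$-product}\}.$$
Then there is a system $H$ with local dimensions at most $m+4\dim G$, and an embedding $\Phi:A\to K(H)$ of $(A_\sigma)$ in $S(H)$.
\end{theorem}

\begin{proof}
Let $\widetilde G$ be the system whose first factor is the whole Hilbert space $G$, and whose other factors are $\C$. We identify $\widetilde G$ with $G$ as a Hilbert space, but note that every vector of $\widetilde G$ is a $\sigma$-product for every $\sigma$. Writing $\C$ also for the system with all factors $\C$, put
$$H^1=G\boxplus\widetilde G,\qquad H^2=\widetilde G\boxplus\widetilde G,\qquad H^3=\C\boxplus\cdots\boxplus\C\quad\text{($m$ summands)}.$$
The system $H=H^1\boxplus H^2\boxplus H^3$ has local dimensions at most $m+4\dim G$. Let $Q$ be the projection onto the orthogonal complement of its three diagonal cells $H^1,H^2,H^3$.

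For $u\in\C^m$ put $Zu=\sum_ju_jz_j$. Let $E:G\oplus G\oplus\C^m\to H$ be the linear map given by $E(z,b,u)=x^1\oplus x^2\oplus x^3$, where
\begin{equation}\label{components}
\begin{aligned}
x^1&=z\oplus b,\\
x^2&=(z+b+Zu)\oplus(z+b-Zu),\\
x^3&=u_1\oplus\cdots\oplus u_m.
\end{aligned}
\end{equation}
Let $W$ be the sum of the ranges of $E$ and $Q$. Let $V:H\to G$ be the local operator that projects onto the cell $G$ of $H^1$. Then
\begin{equation}\label{V}
VE(z,b,u)=z,\qquad VQ=0.
\end{equation}

We first show that for $\sigma\in\Pi$,
\begin{equation}\label{sound}
V(S_\sigma\cap F_W)V^*\subset\cone A_\sigma.
\end{equation}
A state in $S_\sigma\cap F_W$ is a sum of operators $\omega_x$ with $x$ a $\sigma$-product in $W$. Write such a vector as $x=E(z,b,u)+Qx$. Its three components \eqref{components} are $\sigma$-products. Applying Lemma \ref{exclusive} to each of them, we find that $z=0$ or $b=0$, that $z+b=\pm Zu$, and that $u$ has at most one nonzero entry. So either $z=0$, or $z$ is a nonzero multiple of some $z_j$. In the second case $z_j$ is a $\sigma$-product, since $z=Vx$ is one. In both cases $V\omega_xV^*=\omega_z\in\cone A_\sigma$, which proves \eqref{sound}.

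Next we define $\Phi$. Let $e_1,\ldots,e_m$ be the standard basis of $\C^m$, and for $1\le j,k\le m$ put
$$x_{jk}^\pm=\begin{cases}E(z_k,0,\pm e_k)&\text{if $k=j$},\\ E(0,z_k,\pm e_k)&\text{if $k\ne j$}.\end{cases}$$
The component of $x_{jk}^\pm$ in $H^1$ is $z_j\in G$ if $k=j$, and is $z_k\in\widetilde G$ otherwise. Its component in $H^2$ is the vector $2z_k$ in one of the two copies of $\widetilde G$. Its component in $H^3$ is $\pm1$ in one of the copies of $\C$. Thus $\|x_{jk}^\pm\|^2=6$, and if $z_j$ is a $\sigma$-product, then all three components are $\sigma$-products for every $k$. Now let
$$R_j=\frac12\sum_{k=1}^m\sum_{\pm}\bigl(\omega_{x_{jk}^\pm}+6Q\bigr).$$
This is a positive operator with range in $W$, and its trace $c=6m(1+\tr Q)$ does not depend on $j$. By Lemma \ref{noise}, $R_j\in C_\sigma$ whenever $z_j$ is a $\sigma$-product.

The sum over the two signs cancels the cross terms between $\C^m$ and $G\oplus G$. So with $T=\sum_k\omega_{z_k}$ we have
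$$R_j=E\,\diag(\omega_{z_j},\ T-\omega_{z_j},\ I_m)\,E^*+6mQ,$$
where $\diag$ denotes a block diagonal operator on $G\oplus G\oplus\C^m$. Hence the affine map
$$\Phi(\rho)=c^{-1}\bigl(E\,\diag(\rho,\ T-\rho,\ I_m)\,E^*+6mQ\bigr)$$
takes $\omega_{z_j}$ to $c^{-1}R_j$. It follows that $\Phi(A)\subset F_W$ and $\Phi(A_\sigma)\subset S_\sigma$. Finally let $\Psi(X)=cVXV^*$. By \eqref{V}, $\Psi(\Phi(\rho))=\rho$. In view of \eqref{sound}, Lemma \ref{retract} applies with $F=F_W$.
\end{proof}

In the next theorem the points $v_i$ need not be distinct.

\begin{theorem}\label{universal}
Let $v_1,\ldots,v_r$ be points in a real affine space of dimension $N-1$, and let $\sigma_1,\ldots,\sigma_r\in\overline\Pi$. For $\sigma\in\Pi$ put
$$P_\sigma=\co\{v_i\mid\sigma_i\le\sigma\}.$$
If all local dimensions of $H$ are at least $(r+4)N2^n$, then there is an embedding $\Phi:\co\{v_1,\ldots,v_r\}\to K(H)$ of $(P_\sigma)$ in $S(H)$. In particular, every family of polytopes such that $P_\sigma\subset P_\tau$ for $\sigma\le\tau$ can be embedded in $S(H)$ for some system $H$.
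\end{theorem}

\begin{proof}
After an affine change of coordinates we may assume that each $v_i$ is a probability vector $(v_i(1),\ldots,v_i(N))$ in $\R^N$. For $1\le k\le N$ define a unit vector $y_{ik}\in\C^N$ by
$$y_{ik}(l)=\sqrt{v_i(l)}\,\exp(2\pi\sqrt{-1}\,kl/N).$$
Each $\omega_{y_{ik}}$ has diagonal $v_i$, and the average of these operators over $k$ is the diagonal matrix $\diag(v_i)$.

For a nonempty set $B$ of parties, the vectors $(e_w\pm e_{\bar w})/\sqrt2$ form an orthonormal basis of $\bigotimes_{a\in B}\C^2$. Here $w$ runs over the binary words indexed by $B$ that begin with $0$, and $\bar w$ is the complementary word. Taking tensor products over the blocks of $\sigma_i$ gives an orthonormal basis $\mathcal G_i$ of $(\C^2)^{\otimes n}$.

Let $G=\C^N\otimes(\C^2)^{\otimes n}$, with $\C^N$ given to the first party, and consider the list of $m=rN2^n$ unit vectors
$$z=y_{ik}\otimes g\qquad(1\le i\le r,\ \ 1\le k\le N,\ \ g\in\mathcal G_i).$$
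With respect to a bipartition of the parties, such a vector has matrix rank $2^h$, where $h$ is the number of blocks of $\sigma_i$ that meet both sides. Hence it is a $\sigma$-product iff $\sigma_i\le\sigma$.

Let $A$ and $A_\sigma$ be the sets that Theorem \ref{isolate} associates with this list. Put $\Phi_0(v)=\diag(v)\otimes2^{-n}I$, and let $\Psi_0(X)$ be the diagonal of the partial trace of $X$ over $(\C^2)^{\otimes n}$. Then $\Phi_0(v_i)$ is the average of the states $\omega_z$ with index $i$, and $\Psi_0$ takes each of these states to $v_i$. Thus $\Phi_0$ maps $\co\{v_1,\ldots,v_r\}$ into $A$, $\Psi_0\circ\Phi_0$ is the identity, $\Phi_0(P_\sigma)\subset A_\sigma$, and $\Psi_0(A_\sigma)\subset P_\sigma$. By Lemma \ref{retract} with $F=A$, the map $\Phi_0$ embeds $(P_\sigma)$ in $(A_\sigma)$. We compose it with the embedding from Theorem \ref{isolate}, noting that $m+4\dim G=(r+4)N2^n$.

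For the last statement, list the vertices of each $P_\sigma$ and give them the label $\sigma$.
\end{proof}

\section{Existence of states in all classes}

Recall that a subset of an ordered set is a \emph{down-set} if it contains everything below each of its members. An \emph{up-set} is the complement of a down-set.

\begin{definition}
Let $\I$ be the set of nonempty down-sets of $\Pi$, ordered by inclusion, and let $J_n=|\I|$. For $\xi\in\I$ put $S_\xi=\co\bigcup_{\sigma\in\xi}S_\sigma$. The \emph{class} labeled by an up-set $\U$ of $\I$ is the set of states $\rho$ such that
$$\{\xi\in\I\mid\rho\in S_\xi\}=\U.$$
Similarly, the \emph{D\"ur--Cirac class} labeled by an up-set of $\Pi$ consists of the states $\rho$ for which $\{\sigma\in\Pi\mid\rho\in S_\sigma\}$ is that up-set.
\end{definition}

In \cite{Sz15} the partition with one block is included as well. This adds one down-set, whose convex set is all of $K$, and gives the same classes. Since $S_\sigma=S_\xi$ when $\xi$ is the down-set generated by $\sigma$, each D\"ur--Cirac class is a union of classes.

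We begin with the case of Theorem \ref{universal} in which all the points coincide.

\begin{corollary}\label{basic}
Suppose all local dimensions are at least $(\beta_n+3)2^n$. For every $\eta\in\I$ there is a state $\rho_\eta$ such that for all $\xi\in\I$,
$$\rho_\eta\in S_\xi\iff\xi\not\subset\eta.$$
In particular, every D\"ur--Cirac class is nonempty.
\end{corollary}

\begin{proof}
Apply Theorem \ref{universal} with $N=1$, letting $\sigma_1,\ldots,\sigma_r$ be the members of $\overline\Pi\setminus\eta$. Here $1\le r\le\beta_n-1$, and all $v_i$ equal a single point $v$. Since $\eta$ is a down-set, $P_\sigma$ is empty for $\sigma\in\eta$ and is $\{v\}$ otherwise. Put $\rho_\eta=\Phi(v)$, and use the term $\bigvee_{\sigma\in\xi}\mathsf x_\sigma$.

The state $\rho_\eta$ is in the D\"ur--Cirac class labeled by $\Pi\setminus\eta$. The one remaining label is $\Pi$, and that class contains the product states.
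\end{proof}

For example, take $n\ge3$ and let $\eta$ consist of the finest partition alone. Then $\rho_\eta$ is entangled, but becomes fully separable as soon as any two of the $n$ parties are merged.

\begin{lemma}\label{interior}
In any system, a nonempty class has interior points relative to the hyperplane of trace one.
\end{lemma}

\begin{proof}
Let $\rho$ be in the class labeled by $\U$, and let $\rho_0$ be an interior point of the set of fully separable states. For $0<\epsilon<1$ the state $(1-\epsilon)\rho+\epsilon\rho_0$ is interior to $S_\xi$ for all $\xi\in\U$. If $\epsilon$ is small, it is also outside the finitely many closed sets $S_\xi$ with $\xi\notin\U$.
\end{proof}

\begin{theorem}\label{nonempty}
If all local dimensions are at least
$$(\beta_n+3)\,2^n\,\lceil J_n^{1/n}\rceil,$$
then every class is nonempty, and has interior points.
\end{theorem}

\begin{proof}
Let $\U$ be an up-set of $\I$. If $\U=\I$, then any product state is in the class, so we assume $\U\ne\I$.

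Put $q=\lceil J_n^{1/n}\rceil$, and assign to the members $\eta$ of $\I$ distinct vectors $f_\eta$ from the standard product basis of $(\C^q)^{\otimes n}$. Take the states $\rho_\eta$ on a system with local dimensions $(\beta_n+3)2^n$, and give each party one additional factor $\C^q$. The maps $U_\eta x=x\otimes f_\eta$ are local isometries with mutually orthogonal ranges. Let $\rho$ be the average of the states $U_\eta\rho_\eta U_\eta^*$ over all $\eta\notin\U$.

For each such $\eta$, the operator $U_\eta^*\rho U_\eta$ is a positive multiple of $\rho_\eta$. Hence $\rho\in S_\xi$ iff $\rho_\eta\in S_\xi$ for all $\eta\notin\U$. By Corollary \ref{basic}, this holds iff $\xi$ is contained in no member of $\I\setminus\U$. Since $\U$ is an up-set, that is equivalent to $\xi\in\U$. Thus $\rho$ is in the required class, and Lemma \ref{interior} completes the proof.
\end{proof}

\section{Empty classes in fixed dimension}

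In this section we bound the number of nonempty classes in terms of $\dim H$, and compare the result with the number of labels.

We will use two standard results. The first is B\'ezout's inequality together with the basic properties of degree, as given in \cite[Section 2]{Heintz}. If a complex affine variety is defined by $e$ polynomials of degree at most $\delta$, then the degrees of its irreducible components add up to at most $\delta^e$. The closure of the image of an irreducible variety under a linear map has degree no larger than that of the variety. A proper irreducible subvariety of degree $\delta$ is contained in a hypersurface of degree at most $\delta$. The second is Milnor's theorem \cite{Milnor}: a subset of $\R^k$ defined by polynomial equations of degree at most $\delta$ has at most $\delta(2\delta-1)^{k-1}$ connected components.

By a \emph{critical value} of a map $f$ we mean a point $f(x)$ such that the derivative $f'(x)$ is not surjective.

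\begin{lemma}\label{critical}
Let $f:\R^p\to\R^M$ be a polynomial map of degree at most $\delta$, where $\delta\ge2$. Then some nonzero real polynomial of degree at most $\delta^{p+M+1}$ vanishes at every critical value of $f$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of $(x,w,y)\in\C^p\times\C^M\times\C^M$ satisfying the $p+M+1$ equations
$$y=f(x),\qquad w^{T}f'(x)=0,\qquad w_1^2+\cdots+w_M^2=1.$$
The projection of $Y$ to the coordinate $y$ contains all critical values of $f$. It consists of critical values of the complexification of $f$, so it has measure zero by Sard's theorem. Being constructible, it is therefore not Zariski dense in $\C^M$. So for each irreducible component of $Y$ there is a nonzero polynomial, of degree at most the degree of that component, which vanishes on its projection. The product of these polynomials has degree at most $\delta^{p+M+1}$. On $\R^M$ its real part or its imaginary part is nonzero, and this is the desired polynomial.
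\end{proof}

\begin{lemma}\label{count}
If all local dimensions of $H$ are at least $2$ and $D=\dim H$, then at most $(2n)^{4D^5}$ classes are nonempty.
\end{lemma}

\begin{proof}
Identify the self-adjoint operators on $H$ with $\R^M$, where $M=D^2$. For each $M$-tuple $(\sigma_1,\ldots,\sigma_M)$ of members of $\Pi$, consider
\begin{equation}\label{param}
\sum_{i=1}^M\omega_{x_i},\qquad x_i=\bigotimes_{B\in\sigma_i}x_{i,B},
\end{equation}
as a function of the real and imaginary parts of the coordinates of the vectors $x_{i,B}$. This is a polynomial map of degree at most $2n$. A sum of integers $\ge2$ is at most their product, so there are at most $2DM=2D^3$ variables. Let $g$ be the product, over all $M$-tuples, of the polynomials given by Lemma \ref{critical}. Since $D\ge2^n$, we have $\beta_n\le n^n\le(2n)^{D/2}$ and $M+2\le D^3/2$. Hence the degree $\delta$ of $g$ satisfies
$$\delta\le\beta_n^M(2n)^{2D^3+M+1}\le(2n)^{3D^3-1}.$$

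Let $\xi\in\I$, and let $X$ be a boundary point of the closed set $\cone S_\xi$. By Carath\'eodory's theorem for cones, $X$ is a value of one of the maps \eqref{param} with all $\sigma_i\in\xi$. The whole image of that map lies in $\cone S_\xi$. A map with surjective derivative at a point covers a neighborhood of its value there, so $X$ must be a critical value. Thus $g(X)=0$. It follows that each connected component of $\{g\ne0\}$ is either contained in $\cone S_\xi$ or disjoint from it.

By Lemma \ref{interior}, the positive multiples of the states in a nonempty class form a set with interior points in $\R^M$, so this set meets some component of $\{g\ne0\}$. By the previous paragraph, different classes lead to different components. Finally, $\{g\ne0\}$ is homeomorphic to $\{(X,s)\in\R^{M+1}\mid sg(X)=1\}$. By Milnor's theorem the number of its components is at most
$$(2\delta+1)^{M+1}\le(2n)^{3D^3(D^2+1)}\le(2n)^{4D^5},$$
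as claimed.
\end{proof}

Let $d_n$ be the least $d\ge2$ such that all classes of $(\C^d)^{\otimes n}$ are nonempty. It exists by Theorem \ref{nonempty}, and $d_3=2$ by \cite{HK19}.

\begin{theorem}\label{threshold}
If $n\ge6$ and all local dimensions are between $2$ and $6$, then some class is empty. As $n\to\infty$,
$$J_n^{1/5-o(1)}\le d_n^{\,n}\le J_n^{1+o(1)},$$
and $\log\log d_n=\log\beta_n+O(\log n)\sim n\log n$.
\end{theorem}

\begin{proof}
In any ordered set, distinct subsets of an antichain generate distinct up-sets, and also distinct down-sets. The members of $\I$ of a given cardinality form an antichain, and fewer than $\beta_n$ cardinalities occur. Hence $\I$ has at least $2^{J_n/\beta_n}$ up-sets. By Lemma \ref{count}, if all classes are nonempty, then
\begin{equation}\label{necessary}
J_n\le4\beta_nD^5\log_2(2n).
\end{equation}

The partitions with three blocks form an antichain. There are $90$ of them for $n=6$, and their number at least triples when $n$ increases by one. Each subset of this antichain, together with the finest partition, generates a different member of $\I$. So $\log_2J_n\ge90\cdot3^{n-6}$ for $n\ge6$. Now suppose $D\le6^n$. For $n=6$ we have $\beta_6=203$, so the right side of \eqref{necessary} is less than $3248\cdot6^{30}$. This is less than $2^{90}$, because $(4/3)^{30}>5000$. For $n\ge7$ the right side is at most $2^{n^2+15n}$, since $\beta_n\le2^{n^2}$, $6^5<2^{13}$, and $4\log_2(2n)\le2^{2n}$. Here $n^2+15n<90\cdot3^{n-6}$. Thus \eqref{necessary} fails in both cases, which proves the first statement.

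For some $k\ge2$, at least $(\beta_n-1)/(n-1)\ge\beta_n/n$ partitions have exactly $k$ blocks. They form an antichain in $\Pi$, so
\begin{equation}\label{Jn}
\beta_n/n-1\le\log_2J_n\le\beta_n.
\end{equation}
It is well known that $\log\beta_n\sim n\log n$ \cite[Chapter 6]{deBruijn}. Therefore both $4\beta_n\log_2(2n)$ and $((\beta_n+3)2^{n+1})^n$ are $J_n^{o(1)}$. The lower bound for $d_n^{\,n}$ now follows from \eqref{necessary}, and the upper bound from Theorem \ref{nonempty}. The last statement follows from these bounds and \eqref{Jn}.
\end{proof}

\begin{corollary}\label{DCempty}
Fix $d\ge2$. As $n\to\infty$, the proportion of classes of $(\C^d)^{\otimes n}$ that are nonempty tends to $0$. The same is true of the D\"ur--Cirac classes.
\end{corollary}

\begin{proof}
By the preceding proof, the numbers of labels are at least $2^{J_n/\beta_n}$ and $2^{\beta_n/n}$ respectively. In both cases at most $(2n)^{4d^{5n}}$ labels belong to nonempty classes. The exponents $J_n/\beta_n$ and $\beta_n/n$ grow faster than any exponential function of $n$.
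\end{proof}

The counting argument does not name an empty class, but for larger $n$ this is easy to do. Suppose $\xi\in\I$ has more than $D^2$ maximal elements, as can be arranged when $\beta_n/n>D^2$. By Carath\'eodory's theorem each state in $S_\xi$ lies in $S_{\xi\setminus\{\sigma\}}$ for some maximal element $\sigma$ of $\xi$. So the class labeled by $\{\eta\in\I\mid\eta\supset\xi\}$ is empty.

\section{The lattice generated by the sets $S_\sigma$}

The classes above involve only intersections of convex hulls. We now allow the two operations to be nested to any depth.

\begin{definition}
For terms $s,t$ we write $s\preceq t$ if $s(p)\le t(p)$ for every lattice $L$ and every order preserving map $p:\Pi\to L$. After identifying $s$ and $t$ when $s\preceq t\preceq s$, the terms form the \emph{free lattice over the ordered set} $\Pi$, denoted $\FL(\Pi)$. For background see \cite{FJN}. We denote by $\mathcal L(H)$ the lattice of convex sets generated by the family $S(H)$.
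\end{definition}

The map $t\mapsto t(S(H))$ is a homomorphism of $\FL(\Pi)$ onto $\mathcal L(H)$. To study it we need to know that polytopes satisfy no relations other than the formal ones. Wehrung and Semenova \cite{WS} proved much more general results on representing lattices by convex sets, using lattice valued norms. For the case we need, this method gives a short proof with an explicit bound.

\begin{lemma}\label{polytopes}
Suppose $s\not\preceq t$, and let $r$ be the number of occurrences of variables in $s$. Then there are points $v_1,\ldots,v_r$ and partitions $\sigma_1,\ldots,\sigma_r\in\Pi$ such that the polytopes $P_\sigma=\co\{v_i\mid\sigma_i\le\sigma\}$ satisfy $s(P)\not\subset t(P)$.
\end{lemma}

\begin{proof}
Choose $L$ and $p$ with $s(p)\not\le t(p)$. We may assume that $L$ has a least element $0$. Call a map $\lambda$ from a real vector space $X$ to $L$ a \emph{gauge} if
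$$\lambda(0)=0,\qquad\lambda(\alpha v)=\lambda(v)\ \text{ for $\alpha>0$},\qquad\lambda(v+w)\le\lambda(v)\vee\lambda(w).$$

Suppose $\lambda$ is a gauge on $X$ and $\lambda(x)\le a\vee b$. In $X'=X\oplus\R e$ put $y=x+e$ and $z=x-e$. We claim that $\lambda$ extends to a gauge on $X'$ with $\lambda(y)=a$ and $\lambda(z)=b$. Each vector in $X'\setminus X$ has exactly one representation as $v+\alpha y$ or $v+\alpha z$ with $v\in X$ and $\alpha>0$. Define
$$\lambda(v+\alpha y)=\lambda(v)\vee a,\qquad\lambda(v+\alpha z)=\lambda(v)\vee b.$$
The only condition that is not immediate is the inequality for two vectors on opposite sides of $X$. If, say, $\alpha\ge\gamma>0$, then
$$(v+\alpha y)+(w+\gamma z)=(v+w+2\gamma x)+(\alpha-\gamma)y.$$
The value of $\lambda$ at this vector is at most $\lambda(v)\vee\lambda(w)\vee\lambda(x)\vee a$, and so is at most $(\lambda(v)\vee a)\vee(\lambda(w)\vee b)$. This proves the claim.

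We now attach to each occurrence $u$ of a subterm of $s$ a vector $x_u$ with $\lambda(x_u)\le u(p)$, working downward from $s$. Start with $X=\R$ and $x_s=1$, and let $\lambda$ take the value $s(p)$ at all nonzero vectors. If $u=u_1\wedge u_2$, put $x_{u_1}=x_{u_2}=x_u$. If $u=u_1\vee u_2$, enlarge the current space by the claim, with $x=x_u$, $a=u_1(p)$, $b=u_2(p)$, and put $x_{u_1}=y$, $x_{u_2}=z$. Then $x_u$ is the midpoint of $x_{u_1}$ and $x_{u_2}$.

Let $\mathsf x_{\sigma_1},\ldots,\mathsf x_{\sigma_r}$ be the occurrences of variables in $s$, and let $v_1,\ldots,v_r$ be the attached vectors. By induction upward, $x_u\in u(P)$ for every $u$, so $x_s\in s(P)$. On the other hand, $\lambda\le p(\sigma)$ on $P_\sigma$, because $p$ preserves order and $\lambda$ is a gauge. By induction on $t$, it follows that $\lambda\le t(p)$ on $t(P)$. Since $\lambda(x_s)=s(p)\not\le t(p)$, we conclude that $x_s\notin t(P)$.
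\end{proof}

\begin{theorem}\label{free}
Let $s$ and $t$ be terms. The inclusion $s(S(H))\subset t(S(H))$ holds for every system $H$ iff $s\preceq t$. If $s\not\preceq t$ and $s$ has $r$ occurrences of variables, then the inclusion fails whenever all local dimensions are at least $r(r+4)2^n$.
\end{theorem}

\begin{proof}
If $s\preceq t$, then the inclusion holds by the definition of $\preceq$. Otherwise take the points and partitions from Lemma \ref{polytopes}. The points lie in an affine space of dimension $r-1$, so Theorem \ref{universal} applies with $N=r$. The resulting embedding takes a point of $s(P)\setminus t(P)$ to a state in $s(S(H))\setminus t(S(H))$.
\end{proof}

When the factors $H_a$ are infinite dimensional, we let $S_\sigma$ be the closed convex hull, in the trace norm, of the states $\omega_x$ with $x$ a $\sigma$-product. The lattice $\mathcal L(H)$ is then defined as before.

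\begin{corollary}\label{lattice}
Let $n\ge3$. If all factors of $H$ are infinite dimensional, then the natural map $\FL(\Pi)\to\mathcal L(H)$ is an isomorphism, and the sets $S_\sigma$ of any three distinct bipartitions generate a free lattice on three generators. If $H$ is finite dimensional, then $\mathcal L(H)$ contains no free lattice on three generators, and the natural map is not injective.
\end{corollary}

\begin{proof}
Three distinct bipartitions generate a free sublattice of $\FL(\Pi)$. Indeed, they are maximal in $\Pi$, so any assignment of values to them in a lattice extends to an order preserving map on $\Pi$, by sending all other partitions to the meet of the three values.

Suppose the factors of $H$ are infinite dimensional. Every finite dimensional system $G$ admits a local isometry $U:G\to H$. The map $X\mapsto U^*XU$ is continuous and the cones $C_\sigma$ of $G$ are closed, so Lemma \ref{retract} shows that $\rho\mapsto U\rho U^*$ embeds $S(G)$ in $S(H)$. Thus $s(S(H))\subset t(S(H))$ implies the same inclusion for every $G$, and then $s\preceq t$ by Theorem \ref{free}.

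Now suppose $H$ is finite dimensional, and put $M=(\dim H)^2$. By Carath\'eodory's theorem, convex subsets $X,Y_0,\ldots,Y_M$ of $K(H)$ satisfy Huhn's identity \cite{Huhn}
$$X\wedge\bigvee_{i=0}^MY_i=\bigvee_{j=0}^M\Bigl(X\wedge\bigvee_{i\ne j}Y_i\Bigr).$$
This identity fails when the $Y_i$ are the vertices of an $M$-dimensional simplex and $X$ is its barycenter. Hence it fails in the free lattice on $M+2$ generators. By a theorem of Whitman \cite{Whitman}, the free lattice on three generators contains a free lattice on any finite number of generators. So it cannot be a sublattice of $\mathcal L(H)$.
\end{proof}

\end{document}
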